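\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype,parskip}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0ex}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf Fat planar minors can be thinned\\ (by polylogarithmic quasi-isometries)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
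Georgakopoulos and Papasoglu conjectured that every graph with no $K$-fat $H$ minor is quasi-isometric to a graph with no $H$ minor. This is known to be false, even for planar $H$. We prove that, for every planar $H$, it is true up to a polylogarithmic factor: every $n$-vertex graph with no $K$-fat $H$ minor is $K(\log n)^{O_H(1)}$-quasi-isometric to a graph with no $H$ minor. The same holds for every collection of excluded graphs with a planar member. The known counterexamples show that a polylogarithmic factor cannot be avoided.
\end{abstract}

\section{Introduction}

A fat minor is a minor whose branch sets and branch paths are not only disjoint but far apart. The notion goes back to Chepoi, Dragan, Newman, Rabinovich, and Vax\`es~\cite{CDNRV} and to Bonamy et al.~\cite{Bonamy}. Georgakopoulos and Papasoglu~\cite{GP} made it central to coarse graph theory with their \emph{fat minor conjecture}: every graph with no $K$-fat $H$ minor is $q$-quasi-isometric to a graph with no $H$ minor, where $q$ depends only on $H$ and $K$. Any description of the graphs with no $H$ minor would then also describe the large-scale geometry of the graphs with no fat $H$ minor.

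The conjecture holds when $H$ is $K_3$~\cite{Manning,GP}, a star~\cite{GP}, $K_4$~\cite{AJKW}, $K_{2,t}$~\cite{CDNRV,ADG1}, or a disjoint union of cycles~\cite{ABBD}. However, Davies, Hickingbotham, Illingworth, and McCarty~\cite{DHIM} disproved it, using a construction of Nguyen, Scott, and Seymour~\cite{NSS}, and observed that $H$ can be taken to be planar. It fails even for $H=K_{2,2,2}$~\cite{ADG2}. Moreover, Albrechtsen and Davies~\cite{AD} showed that, when $H$ is a large grid, it cannot be rescued by excluding a larger minor in the conclusion. Some of its consequences have been recovered by other means, such as small separators~\cite{BLPP} and, for planar $H$, bounded asymptotic dimension~\cite{HIMW}.

Our main result is that, for planar $H$, the conjecture itself is off by only a polylogarithmic factor.

\begin{thm}\label{main}
Let $\HH$ be a collection of graphs, at least one of which is planar. There is a constant $c$ such that the following holds for all $K\in\NN$ and $n\ge4$. If an $n$-vertex graph $G$ has no $K$-fat $H$ minor for any $H\in\HH$, then $G$ is $K(\log n)^c$-quasi-isometric to a graph with no $H$ minor for any $H\in\HH$.
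\end{thm}

The same graphs are excluded in the hypothesis and in the conclusion. So Theorem~\ref{main} gives a coarse excluded minor characterisation of every minor-closed class of bounded treewidth. For example, a graph in which no obstruction to treewidth $t$ is a $K$-fat minor is $K(\log n)^{O_t(1)}$-quasi-isometric to a graph of treewidth at most $t$. By adding a large grid to $\HH$, we can also let $H$ be arbitrary and restrict $G$ instead.

\begin{cor}\label{boundedtw}
For every graph $H$ and every $t\in\NN$, there is a constant $c$ such that every graph with $n\ge4$ vertices, treewidth at most $t$, and no $K$-fat $H$ minor is $K(\log n)^c$-quasi-isometric to a graph with no $H$ minor.
\end{cor}

Both statements are best possible up to the value of $c$. The graph $G_q$ of~\cite{DHIM} has bounded treewidth, $2^{O(q^2)}$ vertices, and no $3$-fat $H$ minor, and it is not $q$-quasi-isometric to a graph with no $H$ minor. Thus $c\ge1/2$ in general.

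The main difficulty is to avoid enlarging $H$. It is not enough to contract sets of small diameter. To see this, take a long path and extend each of its edges to a subdivision of $K_4$ whose other five edges are very long. This graph has no $2$-fat $K_4$ minor, but a $K_4$ minor survives at every edge of the path that is not contracted. We therefore alternate between two operations. The first contracts a few balls in order to cut the graph into smaller pieces. The second pulls vertices apart, at places where this creates no new minor, so that later contractions cannot join up into long chains. After $O(\log n)$ rounds, every minor that remains comes from a fat minor.

As tools, Section~\ref{sec:finding} proves versions of Menger's theorem and the grid theorem with balls of polylogarithmic radius. The proof of Theorem~\ref{main} is in Section~\ref{sec:thinning}. Several ingredients are borrowed. Augmenting paths with long overlaps were used for two far-apart paths in~\cite{AHJKW,GP}, and the exchange step in Lemma~\ref{separator} adapts a standard argument for brambles~\cite{Reed}. Folios are due to Robertson and Seymour~\cite{RS13}, and comparing folios along a linked tree-decomposition is a classical technique (see~\cite{Lagergren}). Our last step uses region growing~\cite{LR}, in the spirit of Steiner point removal~\cite{KKN}; a related statement for string graphs holds with constant distortion~\cite{CCTZ,Davies}.

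\section{Preliminaries}

All graphs are finite and loopless. The excluded graphs are simple, but elsewhere we allow parallel edges, and we keep them when contracting. Logarithms are to base $2$. For $X\subseteq V(G)$, let $N^r[X]$ be the set of vertices at distance at most $r$ from $X$. A \defn{ball} of radius $r$ is a set $N^r[\{x\}]$. The \defn{diameter} of $X$ is measured in $G$. An \defn{$(S,T)$-path} has its first vertex in $S$ and its last vertex in $T$; it may be a single vertex.

A \defn{$K$-fat model} of a graph $Y$ in $G$ consists of a connected \defn{branch set} $B_v$ for each $v\in V(Y)$ and a $(B_u,B_v)$-path $P_e$, the \defn{branch path}, for each edge $e=uv$ of $Y$. Any two of these objects must be at distance at least $K$, unless they correspond to a vertex and an edge incident with it. If such a model exists, then $Y$ is a \defn{$K$-fat minor} of $G$. The \defn{trace} of a subgraph of $Y$ is the union of its branch sets and branch paths. Disjoint subgraphs have traces at distance at least $K$, and every minor of $Y$ is also a $K$-fat minor of $G$. Contracting edges of $G$ creates no new $K$-fat minors, since it does not increase distances.

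A map $\phi\colon V(G)\to V(\widehat G)$ is a \defn{$q$-quasi-isometry} if
\[
q^{-1}\dist_G(x,y)-q\le\dist_{\widehat G}(\phi(x),\phi(y))\le q\dist_G(x,y)+q
\]
for all $x,y\in V(G)$, and every vertex of $\widehat G$ is within distance $q$ of the image of $\phi$.

We use the following known results. Here $G^K$ is the simple graph on $V(G)$ in which distinct vertices are adjacent if they are at distance at most $K$ in $G$.

\begin{lem}[{\cite[proof of Theorem 3]{DHIM}}]\label{power}
If $G$ has no $K$-fat $H$ minor, then $G^K$ has no $3$-fat $H$ minor.
\end{lem}

\begin{thm}[\cite{RS5}]\label{grid}
For every planar graph $H$ there is $t\in\NN$ such that every graph of treewidth at least $t$ has an $H$ minor.
\end{thm}

\begin{thm}[\cite{Thomas}, see also \cite{BD}]\label{lean}
Every graph has a tree-decomposition $(V_u\colon u\in V(\mathcal T))$ of minimum width with the following property. For all nodes $u,v$ and all $S\subseteq V_u$ and $T\subseteq V_v$ with $|S|=|T|=j$, either there are $j$ disjoint $(S,T)$-paths, or some edge $xy$ of $\mathcal T$ between $u$ and $v$ has $|V_x\cap V_y|<j$.
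\end{thm}

We also use two standard facts about a set $U$ of vertices. If the treewidth is less than $t$, then we can delete at most $t$ vertices so that each component contains at most $|U|/2$ vertices of $U$. Components with this property can always be divided into two groups, each containing at most $2|U|/3$ vertices of $U$.

From now on we fix $n\ge4$ and write $L=4\lceil\log n\rceil$. Constants never depend on $n$ or $K$, and can be absorbed into powers of $L$.

\section{Finding fat minors}\label{sec:finding}

In this section $G$ is a graph with at most $n$ vertices.

\subsection{Following paths}

We first show that every path can be made almost geodesic at small scales without moving it far.

\begin{lem}\label{straight}
Let $\ell\in\NN$ and let $P$ be an $(A,B)$-path in $G$. Then there is an $(A,B)$-path $P'$ in $N^{\ell L}[P]$ such that, for all $x,y\in V(P')$:
\begin{enumerate}[(i)]
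\item if $\dist(x,y)\le\ell$, then the subpath of $P'$ between $x$ and $y$ has at most $2\dist(x,y)$ edges; and
\item if $\dist(x,A)\le\ell$, then the subpath from the first vertex of $P'$ to $x$ has at most $2\dist(x,A)$ edges, and symmetrically for $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each vertex $v$ the weight $\omega(v)=2^{\dist(v,P)/(4\ell)}$, and let $P'$ be an $(A,B)$-path of minimum total weight. Since $P$ has weight at most $n$, the path $P'$ lies in $N^{\ell L}[P]$.

Let $\delta=\dist(x,y)\le\ell$, and suppose that the subpath from $x$ to $y$ has more than $2\delta$ edges. Its first $2\delta$ vertices after $x$ are within distance $2\ell$ of $x$, so its vertices other than $x$ weigh more than $2\delta\cdot2^{-1/2}\omega(x)$ in total. On a shortest path from $x$ to $y$, the vertices other than $x$ weigh at most $\delta\cdot2^{1/4}\omega(x)$. This contradicts the choice of $P'$, and proves (i). The proof of (ii) is the same, with a shortest path from $x$ to $A$ or $B$.
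\end{proof}

We say that $P'$ is obtained by \defn{$\ell$-straightening} $P$. A fat model of $Y$ \defn{$R$-follows} a path $Q$ if the ends of $Q$ lie in branch sets $B_u$ and $B_v$, and $Y$ has a path from $u$ to $v$ whose trace lies in $N^R[Q]$. The next lemma allows us to apply ordinary graph theory to a union of a bounded number of far-apart linkages.

\begin{lem}\label{frame}
For every $m\in\NN$ there is $c\in\NN$ such that the following holds for all $K\in\NN$, with $R=KL^c$. Let $\QQ_1,\dots,\QQ_m$ be sets of paths in $G$ such that any two paths in the same set are at distance at least $R$. Then there is a $K$-fat model of some graph in $G$ that $R$-follows all these paths and whose branch sets have diameter at most $R$.
\end{lem}

\begin{proof}
Let $K_i=(800L)^{m-i}K$. We construct models $M_0,\dots,M_m$ such that $M_i$ is $K_i$-fat, its branch sets have diameter $O(K_0)$ and contain the ends of all the given paths, and it $O(K_0)$-follows the paths in $\QQ_1\cup\dots\cup\QQ_i$. The implicit constants depend only on $m$. We choose $c$ so that $R$ exceeds these bounds and $4mK_0$.

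For $M_0$, start with the ends of the paths as singleton sets. While two sets are at distance less than $K_0$, merge them together with a shortest path between them. A set formed from $j$ ends has diameter at most $(j-1)K_0$. Among any $2m+1$ ends, two are at distance at least $R$, so no set is ever formed from more than $2m$ ends. The final sets are the branch sets of $M_0$, which has no branch paths.

Now suppose that we have $M_{i-1}$. Let $k=K_i$ and $\ell=200k$. We $\ell$-straighten each branch path, as a path between its two branch sets, and each path in $\QQ_i$, as a path between its two ends. Since $K_{i-1}=4\ell L$, the model is still $(\ell+1)$-fat, and the paths in $\QQ_i$ are still at distance more than $\ell$ from each other. Let $\Sigma$ be the union of the branch paths and the subgraphs induced by the branch sets. Lemma~\ref{straight} gives the following.
\begin{enumerate}[label=$(\ast)$]
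\item Any $x,y\in V(\Sigma)$ with $\dist(x,y)\le\ell$ lie in a connected subgraph of $\Sigma$ made of at most one branch set and at most one subpath of a branch path, where the subpath has at most $2\dist(x,y)$ edges.
\end{enumerate}

Consider the maximal subpaths of paths in $\QQ_i$ that stay at distance at least $k$ from $\Sigma$. Those with more than $100k$ edges are \defn{ears}. Join each end of each ear to $\Sigma$ by a path of length $k$, called its \defn{leg}, which ends at its \defn{foot}. The feet cut the branch paths into \defn{intervals}, and an interval is \defn{long} if it has more than $20k$ edges. The \defn{cores} are the components obtained from $\Sigma$ by deleting the interiors of the long intervals.

\textbf{Claim 1:} Every core is a path with at most $60k$ edges, or is a branch set with such paths attached.

\begin{proof}
If three ends of ears were pairwise within distance $50k$, then they would lie on a subpath of some $Q\in\QQ_i$ with at most $100k$ edges, and this subpath would contain a whole ear. So no three feet are pairwise within distance $40k$. Hence among any four consecutive intervals of a branch path, one is long. The claim follows, as every branch path has more than $60k$ edges.
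\end{proof}

By $(\ast)$, a vertex of $\Sigma$ within distance $10k$ of a core $C$ lies in $C$ or in the interior of a long interval with an end in $C$. In particular, distinct cores are at distance more than $10k$.

The model $M_i$ has one branch set for each core $C$. It consists of $C$, the legs with feet in $C$, the first $k$ edges of the ear at each of these legs, and the first $k$ edges of each long interval leaving $C$. This set is connected and lies in $N^{2k}[C]$. The branch paths of $M_i$ are the long intervals and the ears, each with $k$ edges removed at both ends. We omit any ear whose two feet lie in the same core.

\textbf{Claim 2:} $M_i$ is $k$-fat.

\begin{proof}
Two branch sets are at distance at least $6k$, and so are a branch set and a long interval not incident with it. Every ear is at distance at least $k$ from $\Sigma$. Two new branch paths that lie on the same straightened path are separated along it by at least $2k$ edges, and so are at distance at least $k$.

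It remains to compare an ear $E$ with the branch set of a core $C$ that contains neither foot of $E$. If they are at distance less than $k$, then $E$ passes within distance $2k$ of an end $z'$ of another ear whose foot is in $C$. By Lemma~\ref{straight}, some end $z$ of $E$ is within distance $4k$ of $z'$. The feet of $z$ and $z'$ are then within distance $6k$, so they lie in the same core, a contradiction.
\end{proof}

Each old branch path moved by at most $\ell L$ and was then subdivided, so $M_i$ still $O(K_0)$-follows the earlier paths. Now let $Q\in\QQ_i$. Every vertex of $Q$ outside its ears is within distance $51k$ of $\Sigma$. Map each such vertex to a nearest vertex of $\Sigma$, and map the ends of ears to their feet. Consecutive vertices have images within distance $\ell$. So, by $(\ast)$, each stretch of $Q$ before, between, or after its ears can be replaced by a path in $\Sigma$ within distance $O(K_0)$ of $Q$. Such a path begins and ends in cores, so it contains every long interval whose interior it meets. Together with the ears, these paths show that $M_i$ $O(K_0)$-follows $Q$.
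\end{proof}

\subsection{Linking sets}

\begin{lem}\label{menger}
For every $k\in\NN$ there is $c\in\NN$ such that, for all $K\in\NN$ and $S,T\subseteq V(G)$, either there are $k$ $(S,T)$-paths pairwise at distance at least $K$, or there are at most $k-1$ balls of radius $KL^c$ whose union meets every $(S,T)$-path.
\end{lem}

\begin{proof}
The case $k=1$ is trivial, and we use induction on $k$. Let $R$ be given by Lemma~\ref{frame} with $m=23$, and let $\mu=2RL$. By induction, we may assume that there are $k-1$ $(S,T)$-paths pairwise at distance at least $400\mu L$. After $100\mu$-straightening them, we have $(S,T)$-paths $P_1,\dots,P_{k-1}$ pairwise at distance more than $100\mu$.

Cut each $P_i$ into \defn{blocks} of $\mu$ edges, where the last block may be shorter (and a path with no edges is a single block). The ends of the blocks are \defn{stations}, indexed $0,1,2,\dots$ along $P_i$. Two stations of $P_i$ whose indices differ by $h$ are at distance at most $h\mu$ and at least $\min\{(h-1)\mu/2,\,100\mu\}$. A vertex is \defn{near} a station if it is within distance $2\mu$ of it.

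The \defn{depth} of a vertex is its distance from $P_1\cup\dots\cup P_{k-1}$. A vertex is \defn{low} if its depth is less than $\mu$, and \defn{high} otherwise. Start with the high vertices as singleton sets. While two sets are at distance less than $R$, merge them together with a shortest path between them. This path stays within distance $R$ of whichever set was formed from fewer singletons. By induction, a set formed from $h$ singletons has all its vertices at depth at least $\mu-R\log h$. We call the final sets \defn{bridges}. They are connected, pairwise at distance at least $R$, and at depth more than $3R$.

A \defn{jump} from $a$ to $b$ has a \defn{route}, which is a path in a bridge. Either $a$ is a station and the route starts near $a$, or $a=S$ and the route starts in $S$. Likewise, either $b$ is a station and the route ends near $b$, or $b=T$ and the route ends in $T$. If exactly one of $a,b$ is a station, then we also allow the route to be a single vertex outside the bridges. A \defn{chain} is a sequence of jumps, the first from $S$, in which each later jump is from a station at least $20$ indices before the end of the previous jump, on the same path $P_i$.

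\textbf{Claim 1:} If no chain ends at $T$, then $k-1$ balls of radius $30\mu$ meet every $(S,T)$-path.

\begin{proof}
There is a jump from $S$ to the first station of $P_i$. Let $y_i$ be the last station of $P_i$ at which a chain ends, and suppose that an $(S,T)$-path $Q$ avoids the balls of radius $30\mu$ around $y_1,\dots,y_{k-1}$. For each low vertex $v$ of $Q$, choose a station at distance less than $2\mu$ from $v$. It is more than $28$ indices before or after some $y_i$, and we call $v$ \emph{behind} or \emph{ahead} accordingly. Adjacent low vertices have stations on the same path at most $10$ indices apart, so they are both behind or both ahead.

Suppose that $Q$ has a vertex that is ahead, and let $v$ be the first one. Either $v$ is the first vertex of $Q$, or it is preceded by a maximal subpath of high vertices. This subpath lies in one bridge, and it starts in $S$ or directly after a vertex that is behind. In each case some chain ends at the station of $v$, contrary to the choice of $y_i$. So no vertex of $Q$ is ahead. But then the same reasoning at the last vertex of $Q$ gives a chain that ends at $T$.
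\end{proof}

So we may take a shortest chain that ends at $T$. No two of its jumps use the same bridge, start at the same station, or end at the same station, as otherwise it could be shortened. For each jump, join the ends of its route to the corresponding stations by paths of length at most $2\mu$, which we call \defn{descents}.

We divide the routes that lie in bridges, the blocks, and the descents into $23$ sets. The routes form one set. The blocks form two sets, according to parity. The descents form twenty sets, according to the index of their station modulo $10$ and whether it is the start or the end of the jump. Paths in the same set are at distance at least $R$. Let $Y$ be the graph whose $K$-fat model is given by Lemma~\ref{frame}, and let $S'$ and $T'$ be the sets of vertices of $Y$ whose branch sets meet $S$ and $T$, respectively.

\textbf{Claim 2:} No set $C$ of at most $k-1$ vertices meets every $(S',T')$-path in $Y$.

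\begin{proof}
Suppose that $C$ does. Call one of our paths \emph{spoilt} if it is within distance $R$ of the branch set of a vertex in $C$. Any other path is followed by a path in $Y-C$. So each $P_i$ has a spoilt block. Since the paths $P_i$ are far apart, we can write $C=\{c_1,\dots,c_{k-1}\}$, where the branch set of $c_i$ lies in $N^{2R}[P_i]$ and within distance $\mu+2R$ of a station $x_i$ of $P_i$. In particular, no route in a bridge is spoilt.

Call a station of $P_i$ \emph{early} or \emph{late} if it is at least $10$ indices before or after $x_i$, respectively. Call $S$ early and $T$ late. If a jump of our chain does not end late, then the next jump starts early. Hence some jump starts early and ends late. The vertices of $P_i$ up to an early station, or from a late station onwards, are at distance at least $9\mu/2$ from $x_i$. So the blocks on these parts of $P_i$, and the descents at their stations, are not spoilt. Together with this jump, they give an $(S',T')$-path in $Y-C$.
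\end{proof}

By Menger's theorem, $Y$ has $k$ disjoint $(S',T')$-paths. Their traces contain $(S,T)$-paths that are pairwise at distance at least $K$.
\end{proof}

\subsection{Finding separators}

\begin{lem}\label{linked}
For every planar graph $H$ there are $w,c\in\NN$ such that the following holds for all $K\in\NN$. Let $W$ be a set of $w$ vertices of $G$. Suppose that, for all disjoint $S,T\subseteq W$ with $|S|=|T|$, there are $|S|$ $(S,T)$-paths pairwise at distance at least $KL^c$. Then $G$ has a $K$-fat $H$ minor.
\end{lem}

\begin{proof}
Let $t$ be given by Theorem~\ref{grid}, and let $w=6t+3$. Let $R$ be given by Lemma~\ref{frame} with $m=3^w$, and choose $c$ so that $KL^c>2R$. Apply Lemma~\ref{frame} to the given sets of paths, and let $Y$ be the resulting graph. Any two vertices of $W$ lie on different paths from one set, so they lie in different branch sets, and we may regard $W$ as a subset of $V(Y)$. Paths from the same set are followed by disjoint paths of $Y$. So all disjoint $S,T\subseteq W$ with $|S|=|T|$ are joined by $|S|$ disjoint paths in $Y$.

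If $Y$ had treewidth less than $t$, then at most $t$ vertices would separate $Y$ into two parts, each containing at least $w/3-t=t+1$ vertices of $W$. This is impossible. So $H$ is a minor of $Y$, and hence a $K$-fat minor of $G$.
\end{proof}

\begin{lem}\label{separator}
Let $H$ be planar and let $w$ be as in Lemma~\ref{linked}. There is $c\in\NN$ such that, if $G$ has no $K$-fat $H$ minor and $U\subseteq V(G)$, then we can delete fewer than $w$ balls of radius $KL^c$ so that each component contains at most $|U|/2$ vertices of $U$.
\end{lem}

\begin{proof}
Call a connected set \emph{big} if it contains more than $|U|/2$ vertices of $U$. Any two big sets intersect. A \emph{cover} is a family of connected sets, called \emph{blobs}, whose union meets every big set. We need a cover with fewer than $w$ blobs, each of diameter $KL^{O(1)}$. Let $r=KL^{O(1)}$ be the largest radius given by Lemma~\ref{menger} for at most $w$ paths at the distance required in Lemma~\ref{linked}.

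\textbf{Claim:} If $w$ blobs of a cover are pairwise at distance more than $2r$, then they can be replaced by at most $w-1$ blobs, so that the largest of their diameters increases by at most $4r$ and the sum of their diameters increases by at most $4rw$.

\begin{proof}
Contract each of the $w$ blobs to a vertex. The resulting graph has no $K$-fat $H$ minor. By Lemmas~\ref{linked} and~\ref{menger}, there are disjoint sets $S,T$ of contracted vertices, with $|S|=|T|$, such that fewer than $|S|$ balls of radius $r$ meet every $(S,T)$-path. Each ball contains at most one contracted vertex. If it contains none, add it to the cover. If it contains the vertex of a blob $B$, replace $B$ by $N_G^{2r}[B]$, which contains the preimage of the ball.

All big sets that avoid these new blobs lie in one component of the remaining graph. This component cannot meet both a blob of $S$ and a blob of $T$; say it meets no blob of $S$. We may then discard the old blobs of $S$.
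\end{proof}

Start with the cover by all singletons, each of rank $0$. While there are $w$ blobs of the same rank $i$ pairwise at distance more than $2r$, apply the claim and give the resulting blobs rank $i+1$. At most $n(1-1/w)^i$ blobs ever have rank $i$. So all ranks are at most $wL$, and all diameters are at most $4rwL$. When this stops, take for each rank a maximal set of blobs pairwise at distance more than $2r$. The $(2r+4rwL)$-neighbourhoods of these blobs form a cover with $O(L)$ members, each of diameter $O(rL)$.

Now, while this cover has at least $w$ blobs, either merge two blobs at distance at most $2r$ together with a shortest path between them, or else apply the claim. There are $O(L)$ steps, and each increases the sum of the diameters by $O(r)$. So the final cover is as required.
\end{proof}

\section{Thinning fat minors}\label{sec:thinning}

Fix a finite collection $\HH$ of graphs containing a planar graph $H_0$. Let $w$ and $c$ be given by Lemma~\ref{linked} for $H_0$, and set
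\[
D=5L^c \qquad\text{and}\qquad b=3w\cdot9^w.
\]
Note that $D\ge13$. In this section, constants depend only on $\HH$.

\subsection{The construction}

A \defn{patchwork} is a graph $F$ with a set of vertices called \defn{terminals} and a decomposition into edge-disjoint subgraphs called \defn{pieces} and \defn{links}, such that:
\begin{itemize}
\item each non-terminal vertex lies in exactly one piece or link;
\item each piece has at most $n$ vertices (it need not be connected); and
\item each link is a path with two edges whose ends are terminals and whose middle vertex is not.
\end{itemize}
We think of links as infinitely long. A path is \defn{solid} if it uses no edge of a link, and $d_F(x,y)$ is the minimum length of a solid path from $x$ to $y$, or $\infty$ if there is none. The \defn{torso} of $F$ is the graph on the terminals in which two are adjacent if they lie in a common piece or link.

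A piece is \defn{well-linked} if, for every partition of its terminals into possibly empty sets $S,T,Z$ with $|S|=|T|$, it contains $|S|+|Z|$ $(S\cup Z,T\cup Z)$-paths that are pairwise at distance at least $D$ in the piece. Each vertex of $Z$ then forms one of these paths by itself, and the other paths join $S$ to $T$.

Let $H^\star$ be obtained from $H$ by subdividing every edge once. An \defn{$H$-pattern} in $F$ is a family of disjoint connected sets $(B_x\colon x\in V(H^\star))$ such that, for distinct $x$ and $y$,
\begin{itemize}
\item if $xy\in E(H^\star)$, then some edge of $F$ joins $B_x$ and $B_y$; and
\item if $xy\notin E(H^\star)$, then $d_F(B_x,B_y)\ge5$.
\end{itemize}
Patterns interpolate between fat minors and minors. If $F$ has no links, then an $H$-pattern gives a $3$-fat model of $H$: extend the set of each subdivision vertex by one vertex into each of its two neighbouring sets. At the other extreme, if the pieces have no edges, then every $H^\star$ minor of $F$ gives an $H$-pattern.

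A patchwork is \defn{good} if
\begin{enumerate}[(G1)]
\item every piece is well-linked;
\item the torso has treewidth less than $b$; and
\item there is no $H$-pattern for any $H\in\HH$.
\end{enumerate}
Taking $S=T=\emptyset$ in (G1) shows that distinct terminals satisfy $d_F\ge D$. Thus
\begin{equation}\label{oneterminal}
\text{every solid path of length less than $D$ contains at most one terminal.}
\end{equation}
In particular, a solid path of length at most $4$ between two vertices of a piece stays in that piece. So a $5$-fat model of $H_0$ in a piece would give an $H_0$-pattern. By (G3) and Lemma~\ref{linked}, each piece of a good patchwork has no $5$-fat $H_0$ minor and has fewer than $w$ terminals.

To \defn{split} a terminal $t$ is to add a new terminal $t'$, replace $t$ by $t'$ in some of the pieces and links, and add a link between $t$ and $t'$. The following two lemmas are the two halves of one round of our construction.

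\begin{lem}\label{cutting}
Let $F$ be a good patchwork in which every solid path contains at most $N$ terminals. Then, by contracting edges of pieces and deleting loops and links whose ends have been identified, we can obtain a good patchwork $F'$ such that:
\begin{enumerate}[(i)]
\item each piece of $F'$ has at most $2/3$ as many non-terminal vertices as some piece of $F$; and
\item $d_F(x,y)\le d_{F'}(x',y')+(N+1)L^{O(1)}$ whenever $x',y'$ are the images of $x,y$.
\end{enumerate}
\end{lem}

\begin{lem}\label{splitting}
There is a constant $N$ such that every good patchwork can be turned, by splitting terminals, into a good patchwork in which every solid path contains at most $N$ terminals.
\end{lem}

\subsection{Cutting pieces}

\begin{proof}[Proof of Lemma~\ref{cutting}]
Let $r=L^{O(1)}$ be at least the radius in Lemma~\ref{separator} for $H_0$ and $K=5$, and at least the radius in Lemma~\ref{menger} for up to $2w$ paths at distance $D$.

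We repeatedly use the following operation. Let $Q$ be a piece, and let $X$ be the union of fewer than $2w$ connected subgraphs of $Q$, each of radius at most $r$. Suppose that $Q$ is the union of two subgraphs that contain $X$ and otherwise share only terminals. To \defn{cut} $Q$ along $X$, we contract a breadth-first spanning tree in each component of $Q[V(X)]$, declare the resulting vertices to be terminals, and replace $Q$ by the images of the two subgraphs. This may identify some terminals of other pieces, but it never increases their number of terminals or the radius of any of their subgraphs.

First, apply Lemma~\ref{separator} to each piece of $F$, with $U$ its set of non-terminal vertices, and divide the components into two groups, each containing at most $2|U|/3$ vertices of $U$. Make the corresponding cuts, one after another. Now (i) holds, and every piece has at most $2w-2$ terminals.

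Next, suppose that some piece $Q$ is not well-linked, as witnessed by $S,T,Z$. Let $a=2|S|+|Z|$ be its number of terminals. By Lemma~\ref{menger}, there are at most $|S|+|Z|-1$ balls of radius $r$ in $Q$ that meet every $(S\cup Z,T\cup Z)$-path. Their union $X$ contains $Z$. Cut $Q$ along $X$, putting the components of $Q-X$ that meet $S$ on one side and the remaining components on the other. Each of the two new pieces has at most $(|S|+|Z|-1)+|S|=a-1$ terminals. Repeat this until (G1) holds, and let $F'$ be the result.

Fix a piece $P$ of $F$, and consider the sum of $3^a$ over the current pieces descended from $P$, where $a$ is the number of terminals. This sum is less than $9^w$ after the first cut. It decreases whenever one of these pieces is cut, and it never increases. So the process stops, and at most $9^w$ cuts are made in $P$ and its descendants.

Contracting edges of pieces and deleting links creates no patterns, so (G3) holds. For (G2), take a tree-decomposition of the torso of $F$. For each piece $P$, attach a new bag containing the terminals of $P$ and all terminals created by cuts in $P$ and its descendants. This bag has size at most $b$. Every identification of terminals takes place within such a bag, so making the identifications gives a tree-decomposition of the torso of $F'$ of width less than $b$.

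It remains to prove (ii). Let $\pi$ be a shortest solid path from $x'$ to $y'$ in $F'$. The contracted edges, together with the edges of $\pi$, form a forest in $F$. Let $\Pi$ be the path from $x$ to $y$ in this forest. It is solid, so it uses edges of at most $N+1$ pieces of $F$. Only edges of the forest are contracted, so the image of $\Pi$ is a path at all times. A single cut contracts fewer than $2w$ trees of depth $O(r)$, and so it contracts $O(r)$ edges of $\Pi$. Hence $\Pi$ has at most $(N+1)\cdot9^w\cdot O(r)$ more edges than $\pi$.
\end{proof}

\subsection{Splitting terminals}

The next proof is the heart of the argument. It loses nothing in the definition of a pattern, which is why the splitting can be repeated any number of times.

\begin{proof}[Proof of Lemma~\ref{splitting}]
We choose constants $m=(b+1)^2+b+2$, then $M$ sufficiently large, and then $N$ sufficiently large. Let $F$ be a good patchwork with a solid path $\Pi$ that contains more than $N$ terminals. We will split some terminals so that the patchwork stays good and the number of terminals that lie in at least one piece increases. This number is at most $w$ times the number of pieces, which does not change, so the lemma follows by repetition.

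Take a tree-decomposition $(V_u)$ of the torso as in Theorem~\ref{lean}, and root its tree. For a non-root node $u$, let $A_u$ be the intersection of $V_u$ with the bag of its parent. The \defn{top} of a terminal is the highest node whose bag contains it. Assign each piece and link to a node whose bag contains all its terminals. Let $F_u$ consist of the pieces, links, and bags at or below $u$, and let $F^u$ consist of the remaining pieces, links, and bags. These two subgraphs meet exactly in $A_u$.

\textbf{Claim 1:} There are non-root nodes $u_1,\dots,u_M$, each below the previous one, and an integer $j$ such that $|A_{u_i}|=j$ for all $i$, and $|A_u|\ge j$ for all $u$ between $u_1$ and $u_M$. Moreover, some terminal of $\Pi$ has its top strictly between $u_i$ and $u_{i+1}$, for each $i<M$.

\begin{proof}
The terminals of $\Pi$ form a path in the torso. In any such path, some terminal has its top at or above the tops of all the others. Delete this terminal, keep the longer remaining subpath, and repeat. This gives at least $\log N$ terminals of $\Pi$ whose tops lie on one downward path. Mark these tops. At most $b$ terminals share a top, so we may assume that the path avoids the root and has at least $(2M)^{b+1}$ marked nodes.

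Divide the path into $2M$ consecutive subpaths, each with at least $(2M)^b$ marked nodes. If each of them contains a node $u$ that minimises $|A_u|$ over the whole path, then choose such a node from every other subpath. Otherwise, pass to a subpath on which the minimum is larger, and repeat. The minimum can increase at most $b$ times.
\end{proof}

\textbf{Claim 2:} There are $j$ paths in $F$ from $A_{u_1}$ to $A_{u_M}$, pairwise at $d_F$-distance at least $D$. Each meets every $A_{u_i}$ in exactly one vertex, and its part between $A_{u_i}$ and $A_{u_{i+1}}$ lies in $F_{u_i}\cap F^{u_{i+1}}$.

\begin{proof}
Fix $i<M$. By Theorem~\ref{lean}, the torso has $j$ disjoint $(A_{u_i},A_{u_{i+1}})$-paths. Choose them with as few edges as possible, direct them towards $A_{u_{i+1}}$, and attribute each edge to a piece or link containing both its ends. Each path meets $A_{u_i}$ only in its first vertex and $A_{u_{i+1}}$ only in its last vertex. So all these pieces and links are assigned to nodes at or below $u_i$, but not at or below $u_{i+1}$.

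By minimality, each path contains at most two terminals of any piece. So the edges attributed to a piece $P$ are pairwise disjoint. Let $S$ be the set of their tails, $T$ the set of their heads, and $Z$ the set of remaining terminals of $P$. Replace these edges by the paths from $S$ to $T$ given by (G1). Replace each edge attributed to a link by that link. The in-degree and out-degree of every terminal are unchanged. After discarding any directed cycles, we again have $j$ disjoint $(A_{u_i},A_{u_{i+1}})$-paths, now in $F$. Concatenate these over all $i$.

Suppose that a solid path $W$ of length less than $D$ joins two of the resulting paths. If $W$ contains no terminal, then it lies in one piece and joins two of the paths given there by (G1), which is impossible. Otherwise, by \eqref{oneterminal}, it contains exactly one terminal $t$, and one of the two paths avoids $t$. The part of $W$ from that path to $t$ lies in one piece. It again joins two of the paths given there by (G1), since every terminal of the piece lies on one of them. This is a contradiction.
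\end{proof}

Number these paths $1,\dots,j$. This labels the vertices of each $A_{u_i}$ by $1,\dots,j$.

Let $u\in\{u_1,\dots,u_M\}$ and $H\in\HH$. A \defn{partial $H$-pattern} in $F_u$ is a family $(C_x\colon x\in V(H^\star))$ of disjoint, possibly empty, sets of vertices of $F_u$ with two properties. First, $d_{F_u}(C_x,C_y)\ge5$ for all distinct non-adjacent $x,y$. Second, each $C_x$ either is connected or has all its components meeting $A_u$. Its \defn{type} records:
\begin{itemize}
\item which sets $C_x$ are empty, and how the components of each $C_x$ partition the labels of $C_x\cap A_u$;
\item the edges $xy$ of $H^\star$ for which an edge of $F_u$ joins $C_x$ and $C_y$; and
\item the value $\min\{5,d_{F_u}(p,C_x)\}$, for each $x$ and each labelled vertex $p\in A_u$.
\end{itemize}
The \defn{folio} of $u$ is the set of all types that occur, over all $H\in\HH$. The number of possible folios is bounded in terms of $\HH$ and $b$. So, for $M$ large enough, $m$ of our nodes have the same folio. Call them $v_1,\dots,v_m$ in downward order, and let $v=v_m$.

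\textbf{Claim 3:} For some $u\in\{v_1,\dots,v_{m-1}\}$, some terminal in $A_u\setminus A_v$ lies both in a piece assigned at or below $u$ and in a piece assigned elsewhere.

\begin{proof}
For each $i<m$, let $t_i$ be a terminal of $\Pi$ whose top is strictly between $v_i$ and $v_{i+1}$. The graph $\Pi-A_v$ has at most $b+1$ components and contains more than $(b+1)^2$ of the $t_i$. So one component contains at least $b+2$ of them. Let $t_i$ be the one with the largest index, and let $u=v_i$. Then $t_i$ does not belong to $F^u$. Among the other $b+1$, one is not in $A_u$, and so does not belong to $F_u$. The subpath of $\Pi$ between these two terminals passes from a piece on one side of $u$ to a piece on the other, and it does so at a terminal in $A_u\setminus A_v$.
\end{proof}

Fix this $u$. Let $p_i\in A_u$ and $q_i\in A_v$ be the vertices with label $i$, and call $i$ \defn{moving} if $p_i\ne q_i$. The other vertices $p_i$ form the set $A_u\cap A_v=V(F^u)\cap V(F_v)$. For each moving $i$, split $p_i$, replacing it by a new terminal $p_i'$ in the pieces and links assigned at or below $u$. Let $m_i$ be the middle vertex of the new link, and let $F^+$ be the resulting patchwork.

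By Claim 3, the number of terminals that lie in a piece has increased. The pieces are unchanged, so (G1) holds. If $j=b$, then all bags between $u$ and $v$ would be equal, giving $A_u=A_v$. So $j<b$. We obtain a tree-decomposition of the new torso by renaming $p_i$ as $p_i'$ at and below $u$, and inserting above $u$ a path of bags of size $j+1$ that exchange these terminals one at a time. So (G2) holds. The following claim gives (G3) and completes the proof.

\textbf{Claim 4:} If $F^+$ has an $H$-pattern for some $H\in\HH$, then so does $F$.

\begin{proof}
Let $(B_x)$ be an $H$-pattern in $F^+$. It induces a partial $H$-pattern in the copy of $F_u$ in $F^+$. Since $u$ and $v$ have the same folio, $F_v$ contains a partial $H$-pattern $(C_x)$ of the same type. We will join $(C_x)$ to the part of $(B_x)$ in $F^u$, using the paths of Claim 2 in place of the new links.

Let $i$ be moving, and let $P_i$ be the part of the $i$th path from $p_i$ to $q_i$. Let $y_i$ be the last vertex of $P_i$ with $d_F(p_i,y_i)\le4$, and let $z_i$ be the first vertex after $y_i$ with $d_F(q_i,z_i)\le4$. Let $I_i$ be a shortest solid path from $p_i$ to $y_i$, let $J_i$ be a shortest solid path from $z_i$ to $q_i$, and let $M_i$ be the part of $P_i$ strictly between $y_i$ and $z_i$. Then $M_i$ is non-empty, because $d_F(p_i,q_i)\ge13$ and neither $y_i$ nor $z_i$ is the middle vertex of a link. Put $T_i=I_i\cup M_i\cup J_i$. By \eqref{oneterminal} and Claim 2:
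\begin{enumerate}[(a)]
\item $T_i$ meets $F^u\cup F_v$ only in $p_i$ and $q_i$;
\item $T_i$ is at $d_F$-distance at least $5$ from every other $T_{i'}$ and from every vertex of $A_u\cup A_v$ other than $p_i$ and $q_i$; and
\item $d_F(I_i,J_i)\ge5$ and $d_F(M_i,\{p_i,q_i\})\ge5$.
\end{enumerate}

Let $B_x'$ consist of $B_x\cap V(F^u)$, the set $C_x$, and the following for each moving $i$:
\begin{itemize}
\item $M_i$, if $m_i\in B_x$;
\item $I_i$, if $p_i\in B_x$ and $m_i\in B_y$ for some $y$ equal or adjacent to $x$; and
\item $J_i$, if $p_i'\in B_x$ and $m_i\in B_y$ for some $y$ equal or adjacent to $x$.
\end{itemize}
Equality of types implies that $q_i\in C_x$ exactly when $p_i'\in B_x$ (or $p_i\in B_x$, if $i$ is not moving). So the sets $B_x'$ are disjoint. They are non-empty and connected, and they are joined by the required edges. Indeed, the connections inside $F^u$ are unchanged, those inside $F_u$ are reproduced in $F_v$, and those along the new links are reproduced in the $T_i$.

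Suppose that $x,y$ are distinct and non-adjacent, and that $W$ is a solid path of length at most $4$ from $B_x'$ to $B_y'$. By \eqref{oneterminal}, $W$ contains at most one terminal.

First suppose that an end of $W$, say the one in $B_x'$, lies in $T_i-\{p_i,q_i\}$. The other end is not in $T_i$, by (c) and the rules above. By (a) and (b), it lies in $F^u\cup F_v$, and $W$ passes through $p_i$ or $q_i$. If $W$ passes through $p_i$, then it starts in $I_i$ by (c), so $p_i\in B_x$. The rest of $W$ lies in $F^u$ and joins $B_x$ to $B_y$, a contradiction. If $W$ passes through $q_i$, then similarly $q_i\in C_x$, and the rest of $W$ joins $C_x$ to $C_y$ in $F_v$, a contradiction.

So both ends of $W$ lie in $F^u\cup F_v$, and hence all of $W$ does. It cannot lie entirely in $F^u$ or entirely in $F_v$. So, say, it runs in $F^u$ from $B_x$ to a terminal $p\in A_u\cap A_v$, and then in $F_v$ from $p$ to $C_y$. By equality of types, the copy of $F_u$ in $F^+$ has a solid path from $p$ to $B_y$ that is no longer than this second part. Since $p$ was not split, $d_{F^+}(B_x,B_y)\le4$, a contradiction. Therefore $(B_x')$ is an $H$-pattern in $F$.
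\end{proof}
This proves the lemma.
\end{proof}

\subsection{Recovering distances}

Repeated splitting may turn one vertex into a tree of large diameter. The next lemma repairs this by passing to a minor.

\begin{lem}\label{regions}
Let $G$ be an $n$-vertex graph, and let $(R_v\colon v\in V(G))$ be connected sets of vertices in a graph $\Gamma$. Suppose that $R_u\cap R_v\ne\emptyset$ whenever $uv\in E(G)$, and that $\dist_G(u,v)\le\Delta$ whenever $R_u\cap R_v\ne\emptyset$. Then $G$ is $O((\Delta+1)\log n)$-quasi-isometric to a minor of $\Gamma$.
\end{lem}

\begin{proof}
Choose a vertex $\phi(v)\in R_v$ for each $v$. For each pair $u,v$ of equal or adjacent vertices, choose a path from $\phi(u)$ to $\phi(v)$ in $R_u\cup R_v$. There are at most $n^2$ such paths. We contract disjoint connected sets of $\Gamma$, called \defn{clusters}, one at a time. After each contraction, we shorten each path by deleting everything between its first and last visits to the new cluster. A \defn{segment} of a path is a maximal subpath that contains no cluster. A path with $a$ clusters and $s$ segments has \defn{weight} $2^a4^s$. The total weight is initially at most $4n^2$, and we ensure that it never increases.

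Suppose that a segment remains. Let $C_0$ consist of one of its vertices, and let $C_{j+1}$ be the union of $C_j$ and all segments that meet $C_j$. Let $\omega_j$ be the total weight of the paths that meet $C_j$. Take the least $j$ with $\omega_{j+1}\le\frac{15}{14}\omega_j$, and let $C_{j+1}$ be the next cluster. Note that $j=O(\log n)$.

Every path that meets $C_{j+1}$ gains at most one cluster and at most one segment, so its weight is multiplied by at most $8$. If the path meets $C_j$, then one of its segments lies entirely in $C_{j+1}$. Its number of segments then decreases, so its weight is at least halved. The total weight therefore changes by at most $-\omega_j/2+7(\omega_{j+1}-\omega_j)\le0$.

When no segment remains, let $\widehat G$ be the union of the paths. This is a minor of $\Gamma$, and each path consists of at most $\log(4n^2)$ clusters. Map each $v\in V(G)$ to the cluster containing $\phi(v)$. This map increases distances by a factor of $O(\log n)$, and every vertex of $\widehat G$ is within distance $O(\log n)$ of its image.

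For the lower bound, choose for each vertex $x$ of the original paths a vertex $\psi(x)\in V(G)$ with $x\in R_{\psi(x)}$. Then $\dist_G(v,\psi(\phi(v)))\le\Delta$. Two vertices of the same original path have $\psi$-images at distance at most $2\Delta+1$. So the $\psi$-image of each cluster has diameter $O((\Delta+1)\log n)$, and adjacent clusters have $\psi$-images at distance at most $2\Delta+1$. Hence two vertices of $G$ whose clusters are at distance $h$ are at distance $O((h+1)(\Delta+1)\log n)$.
\end{proof}

We can now put everything together.

\begin{proof}[Proof of Theorem~\ref{main}]
By the graph minor theorem~\cite{RS20}, $\HH$ has a finite subcollection containing a minor of each of its members. So we may assume that $\HH$ is finite. We have $K^{-1}\dist_G\le\dist_{G^K}\le\dist_G$, so a $q$-quasi-isometry from $G^K$ is a $Kq$-quasi-isometry from $G$. By Lemma~\ref{power}, it therefore suffices to find an $L^{O(1)}$-quasi-isometry when $G$ has no $3$-fat $H$ minor for any $H\in\HH$.

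Regard $G$ as a patchwork with one piece, no terminals, and no links. It is good. Perform $L$ rounds, each consisting of Lemma~\ref{cutting} followed by Lemma~\ref{splitting}, and let $F$ be the final patchwork. Since $(2/3)^Ln<1$, every vertex of every piece of $F$ is a terminal. By \eqref{oneterminal}, the pieces have no edges. So $F$ is obtained by subdividing every edge of a graph $\Gamma$ whose vertices are the terminals and whose edges are the links. By (G3), $\Gamma$ has no $H$ minor for any $H\in\HH$.

For $v\in V(G)$, we track a set $R_v$ through the rounds, starting with $R_v=\{v\}$. When edges are contracted, we replace $R_v$ by its image. When a terminal of $R_v$ is split, we add the new terminal to $R_v$. At all times, $R_v$ is a single vertex or a set of terminals connected by links. Also, if $uv\in E(G)$, then $R_u$ and $R_v$ intersect or are joined by an edge of a piece. At the end, therefore, each $R_v$ is connected in $\Gamma$, and $R_u\cap R_v\neq\emptyset$ for every edge $uv$.

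Let $\delta=L^{O(1)}$ be the additive error in Lemma~\ref{cutting}(ii), with $N$ as in Lemma~\ref{splitting}. Splitting never shortens solid distances between copies of two vertices. So, by induction, the patchwork $F_i$ obtained after $i$ rounds satisfies
\[
\dist_G(u,v)\le d_{F_i}(R_u,R_v)+i\delta\qquad\text{for all }u,v\in V(G).
\]
Thus Lemma~\ref{regions} applies with $\Delta=L\delta$. It shows that $G$ is $L^{O(1)}$-quasi-isometric to a minor of $\Gamma$, and this minor has no $H$ minor for any $H\in\HH$.
\end{proof}

\section{Concluding remarks and conjectures}

Theorem~\ref{main} says nothing when every excluded graph is non-planar. We used planarity to bound the number of terminals in a piece and to find the balanced separators of Lemma~\ref{separator}. Without it, the torso can have large treewidth, and we do not know where terminals can safely be split. We nevertheless expect the same conclusion.

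\begin{conj}
For every graph $H$ there is a constant $c$ such that every graph with $n\ge4$ vertices and no $K$-fat $H$ minor is $K(\log n)^c$-quasi-isometric to a graph with no $H$ minor.
\end{conj}

Our exponent $c$ depends on $\HH$, because Lemmas~\ref{frame} and~\ref{menger} lose a power of $\log n$ for each set of paths and each augmentation. We know of no example that requires this.

\begin{conj}
Theorem~\ref{main} holds with $O_\HH(K\log n)$ in place of $K(\log n)^c$.
\end{conj}

Finally, Davies, Hickingbotham, Illingworth, and McCarty~\cite{DHIM} conjectured that no dependence on $n$ is needed when $K=2$. For planar $H$, Theorem~\ref{main} proves this up to a polylogarithmic factor. Removing that factor would need a new idea even if the radii in Section~\ref{sec:finding} were constant, since our construction takes logarithmically many rounds.

\end{document}
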